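\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{defi}{Definition}

\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\inj}{\mathsf{inj}}

\title{A short proof of the logarithmic convergence\\ of finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison proved that the incidence graphs of the planes $PG(2,q)$ log-converge to the limit $R(3/4,1/2)$ of Szegedy's random bipartite graphs. We give a short, self-contained proof, based on reading one vertex ordering in both directions. The proof determines every homomorphism count up to a constant factor. It also applies to arbitrary finite projective planes, which answers a question of theirs.
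\end{abstract}

\section{Introduction}

The limit theory of dense graphs~\cite{LS} describes a graph sequence by its homomorphism densities. In a sparse sequence, the density of every graph with an edge tends to zero. Szegedy~\cite{Szegedy} proposed to compare the logarithms of the densities instead, and so obtained a notion of convergence that can tell sparse sequences apart.

Let $\mathcal{B}$ be the set of finite simple bipartite graphs with labelled vertex classes $V_1$ and $V_2$, and let $\mathcal{B}_0$ consist of those with at least one edge. All homomorphisms are required to respect the labels. We write $\Hom(H,G)$ for the number of homomorphisms from $H$ to $G$, and put
\[
t_B(H,G):=\frac{\Hom(H,G)}{|V_1(G)|^{|V_1(H)|}\,|V_2(G)|^{|V_2(H)|}}.
\]

\begin{defi}[Log-convergence]
A sequence $(G_j)$ of graphs in $\mathcal{B}_0$, none of them complete bipartite, is \emph{log-convergent} if the ratio $\log t_B(H_1,G_j)/\log t_B(H_2,G_j)$ converges for all $H_1,H_2\in\mathcal{B}_0$. Its \emph{limit} is the function
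\[
H\longmapsto \lim_{j\to\infty}\frac{\log t_B(H,G_j)}{\log t_B(K_2,G_j)}\qquad (H\in\mathcal{B}_0).
\]
\end{defi}

Szegedy computed the limits $R(\beta,\alpha)$ of a two-parameter family of random bipartite graphs. The limit $R(3/4,1/2)$ arises from $q^2$ vertices in each class and edge probability $1/q$. Asymptotically, these are also the parameters of the \emph{incidence graph} of a projective plane of order $q$, which has the points as $V_1$, the lines as $V_2$, and the incident pairs as edges. Szegedy asked whether the incidence graphs of the planes $PG(2,p)$, for $p$ prime, have the same limit.

Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison~\cite[Theorem~2]{BFHL} proved that they do, and that the same holds for $PG(2,q)$ as $q$ runs through all prime powers. In \cite[Section~4]{BFHL} they asked whether log-convergence extends to planes that do not come from fields. We prove their theorem together with this extension.

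\begin{theorem}\label{thm:main}
The incidence graphs of any sequence of finite projective planes whose orders tend to infinity log-converge to $R(3/4,1/2)$. In particular, this holds for the planes $PG(2,q)$, where $q$ runs through the prime powers.
\end{theorem}

The proof in \cite{BFHL} passes to a subsequence by compactness, and uses the automorphisms of $PG(2,q)$ to glue embeddings together. It then goes through three minimal-counterexample arguments, involving critical graphs, a theorem on critically $2$-connected graphs and an analysis of block-cut trees. We keep three ideas from that proof: sorting homomorphisms by their images, deleting vertices of degree at most two, and comparing graphs of minimum degree at least three with stars.

The rest is replaced by one observation. Suppose that we embed a graph in a plane vertex by vertex, and that every vertex still to be placed has at least three neighbours, with at least one before it and one after it in our ordering. Then each of these vertices has two neighbours on the same side. So, for the ordering or for its reverse, the images of at least half of them are forced. Orderings of this kind are the $st$-numberings of Lempel, Even and Cederbaum~\cite{LEC}; see also~\cite{ET}. The device of choosing between an ordering and its reverse was used by Khoshkhah, Soltani and Zaker~\cite[Section~3]{KSZ} to bound dynamic monopolies. Everything that we need is proved below.

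\section{Preliminaries}

We write $\inj(H,G)$ for the number of injective homomorphisms from $H$ to $G$, and $\delta(H)$ for the minimum degree of $H$. Graphs in $\mathcal{B}$ may have empty classes. The graph with no vertices has exactly one homomorphism to any graph.

\begin{defi}[Collapse]
A \emph{collapse} of $H$ is a graph $F$ that admits a homomorphism $H\to F$ which is surjective on both vertices and edges. With $\mathcal{C}(H)$ denoting the set of collapses of $H$, put
\[
\rho(H):=2|V(H)|-|E(H)|,\qquad m(H):=\max_{F\in\mathcal{C}(H)}\rho(F).
\]
\end{defi}

A collapse of a collapse of $H$ is a collapse of $H$, so $m(F)\le m(H)$ for every $F\in\mathcal{C}(H)$. The limit $R(3/4,1/2)$ is defined by an explicit formula (see \cite{Szegedy} or \cite[Section~2]{BFHL}). Its value at $H\in\mathcal{B}_0$ is
\begin{equation}\label{eq:R}
R(H):=\min_{F\in\mathcal{C}(H)}\Bigl\{|E(F)|+2\bigl(|V(H)|-|V(F)|\bigr)\Bigr\}=2|V(H)|-m(H).
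\end{equation}
The first expression shows that $R(H)\ge1$ and $R(K_2)=1$.

Let $G$ be the incidence graph of a projective plane of order $q$. Each class of $G$ has $q^2+q+1$ vertices, each vertex has $q+1$ neighbours, and two distinct vertices of the same class have exactly one common neighbour. We combine these facts as follows.
\begin{quote}
$(\ast)$\quad For $d\in\{0,1,2\}$, any $d$ distinct vertices in one class of $G$ have at least $q^{2-d}$ and at most $(q+1)^{2-d}$ common neighbours in the other class.
\end{quote}

Our only lemma provides the ordering described in the introduction. It amounts to taking an $st$-numbering~\cite{LEC} of an end-block, and we prove it by the standard method of inserting paths.

\begin{lemma}\label{lemma:order}
Every non-empty graph $F$ with $\delta(F)\ge3$ contains a sequence of distinct vertices $s,v_1,\dots,v_k,t$, with $k\ge1$ and $s$ adjacent to $t$, such that
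\begin{enumerate}
\item[(a)] each $v_i$ has a neighbour before it and a neighbour after it in the sequence;
\item[(b)] all neighbours of each $v_i$ belong to the sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subseteq V(F)$, let $N(U)$ be the set of vertices outside $U$ that have a neighbour in $U$. Choose an inclusion-minimal non-empty set $U$ with $|N(U)|\le1$; one exists because $N(V(F))=\emptyset$. The degree condition gives $|U|\ge2$. If $N(U)$ were empty, removing any vertex from $U$ would contradict minimality. Hence $N(U)=\{s\}$ for some vertex $s$. Let $t\in U$ be a neighbour of $s$.

Take a longest sequence $s,v_1,\dots,v_k,t$ of distinct vertices of $U\cup\{s\}$ that satisfies (a), allowing $k=0$. Suppose that it omits some vertices of $U$, and let $C$ be the vertex set of a component of the graph they induce. As $t\notin C$, the minimality of $U$ gives two distinct vertices $x,y\in N(C)$. Both belong to the sequence, say with $x$ before $y$. There is a path $xw_1\dots w_ry$ with $r\ge1$ and $w_1,\dots,w_r\in C$. Inserting $w_1,\dots,w_r$ immediately after $x$ produces a longer sequence satisfying (a), a contradiction.

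Thus the sequence lists all of $U\cup\{s\}$. This gives (b) and $k=|U|-1\ge1$.
\end{proof}

We will prove Theorem~\ref{thm:main} in the following quantitative form.

\begin{theorem}\label{thm:count}
Let $G$ be the incidence graph of a projective plane of order $q$, and let $H\in\mathcal{B}_0$ have $n$ vertices. Then
\[
q^{m(H)}\le\Hom(H,G)\le n^n(q+1)^{m(H)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:count} and \eqref{eq:R}, for every fixed $H\in\mathcal{B}_0$ we have
\[
-\log_q t_B(H,G)=n\log_q(q^2+q+1)-\log_q\Hom(H,G)\longrightarrow 2n-m(H)=R(H)
\]
as $q\to\infty$. These limits are positive, so $\log t_B(H_1,G)/\log t_B(H_2,G)$ tends to $R(H_1)/R(H_2)$. Since $R(K_2)=1$, the limit of the sequence is $R(3/4,1/2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}

Fix the incidence graph $G$ of a projective plane of order $q$. The upper bound comes from the next proposition.

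\begin{proposition}\label{prop:upper}
Every $F\in\mathcal{B}$ satisfies $\inj(F,G)\le(q+1)^{m(F)}$.
\end{proposition}

\begin{proof}
We use induction on $|V(F)|$. If $F$ has no vertices, both sides equal $1$. Otherwise, it suffices to find a non-empty set $S\subseteq V(F)$ and a number $c$ such that
\begin{equation}\label{eq:step}
\inj(F,G)\le(q+1)^{c}\,\inj(F-S,G)\qquad\text{and}\qquad m(F)\ge m(F-S)+c.
\end{equation}
Once $S$ is chosen, $\varphi\colon F-S\to D$ will denote a homomorphism onto a collapse $D$ with $\rho(D)=m(F-S)$.

\medskip
\textbf{Case 1: some vertex $v$ has degree $d\le2$.} Take $S=\{v\}$ and $c=2-d$. An injective homomorphism $F-v\to G$ sends the neighbours of $v$ to $d$ distinct vertices, so by $(\ast)$ it has at most $(q+1)^{2-d}$ extensions to $F$. This is the first inequality in \eqref{eq:step}.

For the second, add a new vertex to $D$, in the class of $v$, and join it to the $\varphi$-images of the neighbours of $v$. The result is a collapse of $F$. We added one vertex and at most $d$ edges, so $m(F)\ge\rho(D)+2-d$.

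\medskip
\textbf{Case 2: $\delta(F)\ge3$.} Take the sequence $s,v_1,\dots,v_k,t$ from Lemma~\ref{lemma:order}, and let $S=\{v_1,\dots,v_k\}$ and $c=k/2$. By (b), each $v_i$ has at least three neighbours in the sequence, so it has two before it or two after it. Properties (a) and (b) survive reversing the sequence. We may therefore assume that at least $k/2$ of the $v_i$ have two neighbours before them.

Extend an injective homomorphism $F-S\to G$ to an injective homomorphism $F\to G$ by placing $v_1,\dots,v_k$ in this order. By (a) and $(\ast)$, there are at most $q+1$ choices for each $v_i$. If $v_i$ has two earlier neighbours, their images are distinct, and there is at most one choice. Hence there are at most $(q+1)^{k/2}$ extensions, which is the first inequality in \eqref{eq:step}.

For the second, split $S$ by vertex class into $X$ and $Y$, with $|X|\ge k/2$. After exchanging the names of $s$ and $t$ if necessary, $X\cup\{t\}$ lies in one class and $Y\cup\{s\}$ in the other. Form $D'$ from $D$ by attaching the vertices of $X$ to $\varphi(s)$ as new leaves. Extend $\varphi$ to $F$ by mapping each $x\in X$ to itself and all of $Y$ to $\varphi(s)$.

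By (b), an edge at $x\in X$ has its other end in $Y\cup\{s\}$, so it maps to the new edge $x\varphi(s)$. Every new edge is obtained in this way, since $x$ is not isolated. Any other edge meeting $S$ joins $Y$ to $t$, so it maps to the edge $\varphi(s)\varphi(t)$ of $D$. Thus $D'$ is a collapse of $F$, and
\[
m(F)\ge\rho(D')=\rho(D)+|X|\ge m(F-S)+k/2.\qedhere
\]
\end{proof}

The lower bound follows from a simpler induction.

\begin{proposition}\label{prop:lower}
Every $F\in\mathcal{B}$ satisfies $\Hom(F,G)\ge q^{\rho(F)}$.
\end{proposition}

\begin{proof}
Again we use induction on $|V(F)|$, starting from the graph with no vertices. Suppose that some vertex $v$ has degree $d\le2$. Any homomorphism $F-v\to G$ sends the neighbours of $v$ to at most $d$ distinct vertices, so by $(\ast)$ it has at least $q^{2-d}$ extensions to $F$. Since $\rho(F)=\rho(F-v)+2-d$, the claim follows.

If instead $\delta(F)\ge3$, then $|E(F)|\ge\frac32|V(F)|$, so $\rho(F)\le|V(F)|/2$. Send the smaller class of $F$ to a single vertex of $G$, and each vertex of the other class to any of its $q+1$ neighbours. This already gives at least $q^{|V(F)|/2}$ homomorphisms.
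\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Choose $F\in\mathcal{C}(H)$ with $\rho(F)=m(H)$. Composing with a fixed surjection $H\to F$ turns distinct homomorphisms $F\to G$ into distinct homomorphisms $H\to G$. By Proposition~\ref{prop:lower},
\[
\Hom(H,G)\ge\Hom(F,G)\ge q^{m(H)}.
\]

For the upper bound, sort the homomorphisms $H\to G$ by the partition of $V(H)$ into their fibres. At most $n^n$ partitions occur. Given one of them, let $F\in\mathcal{C}(H)$ be obtained by identifying the vertices in each part. The homomorphisms with this partition correspond to the injective homomorphisms $F\to G$. By Proposition~\ref{prop:upper}, there are at most $(q+1)^{m(F)}\le(q+1)^{m(H)}$ of them.
\end{proof}

\section{Discussion and open problems}

The proof uses the plane only through $(\ast)$, and it tolerates errors in that property. Let $q,K\ge1$ be real numbers. Suppose that, for $d\in\{0,1,2\}$, any $d$ distinct vertices in one class of $G$ have between $q^{2-d}/K$ and $Kq^{2-d}$ common neighbours in the other class. Each vertex placed in Propositions~\ref{prop:upper} and~\ref{prop:lower} then contributes an error factor of at most $K$, and we obtain
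\[
K^{-n}q^{m(H)}\le\Hom(H,G)\le n^nK^nq^{m(H)}.
\]
Any sequence of such graphs with $q\to\infty$ and $K=q^{o(1)}$ therefore log-converges to $R(3/4,1/2)$.

Proposition~\ref{prop:upper} needs only the upper bounds on the numbers of common neighbours. Proposition~\ref{prop:lower}, however, uses that every two vertices in the same class have a common neighbour. We do not know whether this assumption can be dropped.

\begin{question}
Consider a sequence of $C_4$-free graphs in $\mathcal{B}_0$ in which both classes have size $q^{2+o(1)}$ and all degrees are $q^{1+o(1)}$, where $q\to\infty$. Must it log-converge to $R(3/4,1/2)$?
\end{question}

\end{document}
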